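\documentclass[twoside]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{Proposition}[theorem]{Proposition}
\newtheorem{Lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{Definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\cO}{\mathcal O}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cI}{\mathcal I}
\newcommand{\fa}{\mathfrak a}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\Sing}{Sing}
\DeclareMathOperator{\ord}{ord}

\begin{document}

\title[Fano-Mori contractions via a Hilbert series]{Fano-Mori contractions of high length via a Hilbert series}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $f$ be the divisorial contraction of a $(K_X+rL)$-negative extremal ray on a polarized $\Q$-factorial terminal variety $(X,L)$, with fibres of dimension at most $r+1$. Andreatta and Tasin proved that $f$ is generically a weighted blow-up with weights $(1,1,b,\ldots,b)$, and globally a symbolic blow-up.

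We give a short proof which uses neither a base point free theorem for $L$ nor induction on the dimension. Vanishing and Riemann-Roch on a curve determine the Hilbert series of the graded ring of the exceptional valuation, and a degree count shows that this ring is a polynomial ring.
\end{abstract}

\maketitle

\section{Introduction}

Throughout, $X$ is a normal complex projective variety of dimension $n$, $\Q$-factorial and terminal, and $L$ is an ample Cartier divisor on it.

Each $K_X$-negative extremal ray $R$ of $\overline{NE}(X)$ determines a Fano-Mori contraction $f:X\to Z$. Here $Z$ is normal and projective, $f_*\cO_X=\cO_Z$, and the contracted curves are those with class in $R$ (see \cite[Theorem 3.7]{KM98}). Adjunction theory seeks to describe $f$ when $(K_X+rL)\cdot R<0$ for some $r$ which is large compared with the dimension of the fibres.

For $r=n-2$, Andreatta showed in \cite{An13} that such a contraction, if birational, sends a divisor to a smooth point. Andreatta and Tasin then identified the map.

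\begin{theorem}[{\cite[Theorem 1.1]{AT14}}]\label{point}
Suppose that the contraction $f:X\to Z$ of an extremal ray $R$ is birational and that $(K_X+(n-2)L)\cdot R<0$. Then, for some integer $b\ge1$, $f$ is a weighted blow-up with weight $(1,1,b,\ldots,b)$ of a smooth point of $Z$.
\end{theorem}

Their main theorem allows the centre to have any dimension. Weighted ideals and symbolic powers are recalled in Section \ref{s_weighted}.

\begin{theorem}[{\cite[Theorem 1.2]{AT14}}]\label{main}
Let $r\ge0$ be an integer and $R$ an extremal ray with $(K_X+rL)\cdot R<0$. Suppose that its contraction $f:X\to Z$ is divisorial, with exceptional divisor $E$ and centre $C=f(E)$, and that no fibre has dimension greater than $r+1$.
\begin{enumerate}
\item The centre has codimension $r+2$. There are an integer $b\ge1$ and a closed set $S\subset Z$ of codimension at least $3$, not containing $C$, with the following properties: $Z'=Z\setminus S$ and $C'=C\setminus S$ are smooth, and over $Z'$ the map $f$ is a weighted blow-up along $C'$ with weight
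\[
\sigma=(1,1,\underbrace{b,\ldots,b}_{r},0,\ldots,0).
\]
\item Let $\cI'$ be the $\sigma$-weighted ideal sheaf of degree $b$ of this blow-up, and put $\cI=i_*\cI'$, where $i:Z'\to Z$ is the inclusion. Then $X=\Proj\bigoplus_{m\ge0}\cI^{(m)}$.
\end{enumerate}
\end{theorem}

The proof in \cite{AT14} rests on the base point free theorem of Andreatta and Wi\'sniewski \cite{AW93}. With it the contraction is sliced down to a surface, where Castelnuovo's theorem applies. Smoothness of $Z$ is lifted back through the slices by a lemma of Mella \cite{Me97}, and the weighted ideals are lifted by a double induction. This is done for Theorem \ref{point}, and a second round of slicing and induction gives Theorem \ref{main}. The later extensions \cite{AT16} and \cite{An18} also proceed by slicing and lifting.

\medskip

We use none of these steps. We work at the generic point of $C$ and compute the graded ring $G$ of the valuation $\ord_E$. The vanishing theorem provides enough roots to write down the Hilbert polynomials on the generic fibre $F$ of $E\to C$. Comparing one coefficient with Riemann-Roch gives
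\[
(-E)\cdot L^r\cdot F\;+\;(-K_X-rL)\cdot L^r\cdot F\;=\;2 .
\]
Both summands are positive, and they are integers because $X$ is smooth in codimension two. So both equal $1$, and $G$ has the Hilbert series of a polynomial ring with weights $(1,1,b,\ldots,b)$. The inequality $\deg\ge\codim+1$ for projective varieties then shows that $G$ is that ring. The smoothness of $Z$ and the weighted ideals come together from Nakayama's lemma. Apart from basic properties of extremal contractions and terminal singularities, the only result of Mori theory that we quote is Kawamata-Viehweg vanishing.

Several ideas are borrowed. Kawakita \cite[Section 2.2]{Ka01} applied vanishing and Riemann-Roch to the sheaves $\cO_X(jE)/\cO_X((j-1)E)$, for threefolds contracted to a point already known to be smooth. Recovering a Hilbert polynomial from its roots is the method of Kobayashi-Ochiai \cite{KO73} and Fujita \cite{Fu87,Fu90}. Andreatta \cite[Theorem 2.1]{An95} had shown that the normalized components of fibres like ours have $\Delta$-genus zero. The deduction of part (2) of Theorem \ref{main} from part (1) follows \cite[Theorem 4.9]{KM92} and \cite{AT14}. What is new, to our knowledge, is the direct determination of $G$ in Propositions \ref{hilbert} and \ref{polynomial}.

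\section{Contractions}\label{s_contractions}

We follow the terminology of \cite{KM98}. A \emph{divisor} on $X$ is a Weil divisor with integer coefficients. It is $f$-nef, respectively $f$-ample, exactly when it is non-negative, respectively positive, on $R$. Being terminal, $X$ is klt and $\codim\Sing X\ge3$. If $f$ is birational and contracts a prime divisor $E$, then $E$ is the whole exceptional locus and $E\cdot R<0$. For these facts see \cite[5.18, 2.5, 3.39]{KM98}.

\begin{theorem}[Kawamata-Viehweg, {\cite[1-2-5, 1-2-6]{KMM87}}]\label{KV}
Let $(Y,\Delta)$ be a klt pair, $g:Y\to T$ a projective morphism and $D$ a $\Q$-Cartier Weil divisor. If $D-K_Y-\Delta$ is $g$-nef and $g$-big, then $R^pg_*\cO_Y(D)=0$ for $p>0$.
\end{theorem}

For a birational map bigness is automatic, so in our situation
\begin{equation}\label{vanishing}
R^pf_*\cO_X(D)=0\quad\text{for } p>0,\quad\text{whenever } (D-K_X)\cdot R\ge0 .
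\end{equation}

\medskip

Unless otherwise stated, $f$ is from now on as in Theorem \ref{main}. Let $\eta$ be the generic point of $C$, let $k$ be its residue field, and let $F$ be the fibre of $E\to C$ over $\eta$. This is an integral projective $k$-scheme of dimension $\codim C-1\le r+1$. Dimensions of vector spaces and intersection numbers on $F$ are taken over $k$.

For a divisor $D$ on $X$, the quotient $\cO_X(D)/\cO_X(D-E)$ is a torsion free $\cO_E$-module of rank one. Denote its restriction to $F$ by $\cQ(D)$. We have $\cQ(0)=\cO_F$ and, since $L$ is Cartier, $\cQ(D+tL)=\cQ(D)\otimes\cO_F(tL)$. Hence
\[
P_D(t):=\chi(F,\cQ(D+tL))
\]
is a polynomial of degree $\dim F$, whose leading coefficient does not depend on $D$.

\begin{Lemma}\label{cohomology}
If $(D-K_X)\cdot R\ge0$, then $\cQ(D)$ has no higher cohomology and
\[
H^0(F,\cQ(D))=\big(f_*\cO_X(D)/f_*\cO_X(D-E)\big)_\eta .
\]
If in addition $D\cdot R<0$, this space is zero.
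\end{Lemma}

\begin{proof}
For the first statement apply \eqref{vanishing} to $D$ and $D-E$, and localize at $\eta$. A non-zero element of the right-hand side gives, over a neighbourhood of $\eta$, an effective divisor $D'\sim D$ which does not contain $E$. A contracted curve through a general point of $E$ is not contained in $D'$, so $D\cdot R\ge0$.
\end{proof}

By the Lemma, $P_{K_X}$ vanishes at $t=0,1,\ldots,r$. Therefore
\begin{equation}\label{dimension}
\dim F=r+1\qquad\text{and}\qquad\codim C=r+2 .
\end{equation}
We can now set
\[
\delta(D):=D\cdot L^r\cdot F,\qquad b:=\delta(L).
\]
The leading term of $P_D$ is $b\,t^{r+1}/(r+1)!$. The number $\delta(D)$ may also be computed on a general closed fibre of $E\to C$, so it has the same sign as $D\cdot R$.

The next lemma contains the classical formula for the second coefficient of a Hilbert polynomial.

\begin{Lemma}\label{RR}
For every divisor $D$ the following hold.
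\begin{itemize}
\item[i)] $\delta(D)$ is an integer, divisible by the number of irreducible components of $F_{\bar k}$.
\item[ii)] The coefficient of $t^r/r!$ in $P_D(t)$ is $\delta(D)-\frac12\delta(K_X+E)$.
\end{itemize}
\end{Lemma}

\begin{proof}
Take $q$ with $qL$ very ample, and let $\Gamma\subset F$ be the curve cut out by $r$ general members of $|qL|$. Since $F\cap\Sing X$ has codimension at least two in $F$, the curve $\Gamma$ lies in the smooth locus of $X$, where every divisor is Cartier.

The scheme $F_{\bar k}$ is reduced and its irreducible components, say $\nu$ in number, are conjugate. On the curve that our $r$ divisors cut on any one of them, $D$ has degree $q^r\delta(D)/\nu$. This is an integer for all large $q$, which proves i).

By adjunction $\Gamma$ is Gorenstein, with dualizing sheaf $\cO_\Gamma(K_X+E+rqL)$. Riemann-Roch on $\Gamma$ reads
\[
\chi(\cO_\Gamma(D))=q^r\Big(\delta(D)-\tfrac12\delta(K_X+E)-\tfrac12rqb\Big).
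\]
On the other hand $\cO_\Gamma(D)=\cQ(D)|_\Gamma$. If $c$ denotes the coefficient in ii), the $r$ restriction sequences give
\[
\chi(\cO_\Gamma(D))=\sum_{j=0}^r(-1)^j\binom rjP_D(-jq)=q^r\Big(c-\tfrac12rqb\Big).\qedhere
\]
\end{proof}

\begin{Proposition}\label{hilbert}
We have $\delta(-E)=1$, and $F$ is geometrically integral. If $\delta(D)=j\ge0$, then $h^0(F,\cQ(D))$ is the coefficient of $u^j$ in
\begin{equation}\label{series}
\frac1{(1-u)^2(1-u^b)^r}.
\end{equation}
\end{Proposition}

\begin{proof}
Suppose first that $0\le\delta(D)<b$. Since $\delta(K_X)<-rb$, Lemma \ref{cohomology} shows that $P_D$ vanishes at $t=-1,\ldots,-r$. Hence
\begin{equation}\label{PD}
P_D(t)=b\binom{t+r}{r+1}+P_D(0)\binom{t+r}{r},
\end{equation}
because the difference of the two sides has degree at most $r$ and vanishes at $0,-1,\ldots,-r$. The coefficient of $t^r/r!$ on the right is $\frac12rb+P_D(0)$, so Lemma \ref{RR} ii) gives
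\[
P_D(0)=\delta(D)+\frac{\delta(-E)+\delta(-K_X-rL)}2 .
\]
For $D=0$ the left-hand side is $1$, since $H^0(F,\cO_F)=k$ by Lemma \ref{cohomology}. Thus the positive integers $\delta(-E)$ and $\delta(-K_X-rL)$ add up to $2$, and both equal $1$. By Lemma \ref{RR} i), $F_{\bar k}$ is irreducible, hence integral. Moreover $P_D(0)=\delta(D)+1$ whenever $0\le\delta(D)<b$.

Every divisor with $\delta\ge0$ has the form $D+tL$, with $t\ge0$ and $a:=\delta(D)\in\{0,\ldots,b-1\}$. Then $h^0(\cQ(D+tL))=P_D(t)$ by Lemma \ref{cohomology}, and \eqref{PD} gives
\begin{align*}
\sum_{t\ge0}P_D(t)\,u^{a+tb}
&=\frac{b\,u^{a+b}}{(1-u^b)^{r+2}}+\frac{(a+1)u^a}{(1-u^b)^{r+1}}\\
&=\frac1{(1-u^b)^r}\sum_{t\ge0}(a+tb+1)\,u^{a+tb}.
\end{align*}
This is the part of \eqref{series} with exponents congruent to $a$ modulo $b$.
\end{proof}

We shall combine this with an elementary variant of Fujita's inequality $\Delta\ge0$ (see \cite{Fu90}).

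\begin{Lemma}\label{degree}
Let $V$ be a projective variety of dimension $e$ over an algebraically closed field, and $H$ an ample Cartier divisor with $|H|\ne\emptyset$. Let $W$ be the closure of the image of the rational map defined by $|H|$. Then $h^0(V,H)\le H^e+\dim W$.
\end{Lemma}

\begin{proof}
Let $V'\subset V\times W$ be the closure of the graph, that is, the blow-up of the base ideal. On $V'$ we have $H\sim M+B$, where $M$ is the pull-back of a hyperplane and $B$ is an effective Cartier divisor. Put $w=\dim W$. As $H$ and $M$ are nef,
\[
H^e\ge H^{e-1}M\ge\cdots\ge H^{e-w}M^w .
\]
The last number is at least $\deg W$, because $M^w$ is represented by $\deg W$ fibres of $V'\to W$ and $H$ is ample on each. Finally $W$ spans a projective space of dimension $h^0(H)-1$, so $\deg W\ge h^0(H)-w$.
\end{proof}

The last lemma of this section is not needed for Theorem \ref{main}. It only rules out small contractions in Theorem \ref{point}. It is a special case of \cite[Theorem 2.1]{An95}; for completeness we include a proof, by the method of \cite{Fu87}.

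\begin{Lemma}\label{notsmall}
A contraction as in Theorem \ref{point} has a fibre of dimension $n-1$.
\end{Lemma}

\begin{proof}
Let $s\ge1$ be the largest dimension of a fibre, and $V$ an $s$-dimensional component of a fibre. Let $D$ be a divisor which is Cartier at the generic point of $V$, and $j\ge0$ an integer. We claim that
\[
(D-K_X)\cdot R\ge0\ \text{ and }\ (D+jL)\cdot R<0\quad\Longrightarrow\quad s>j .
\]
Granting this, $D=-(n-2)L$ and $j=n-3$ give $s\ge n-2$ (which is trivial for $n=2$). Hence $V\not\subset\Sing X$, and we conclude by taking $D=K_X$ and $j=n-2$.

To prove the claim, choose a resolution $\mu:V'\to V$ on which $\mu^*\cO_X(D)$ modulo torsion is a line bundle $\cO_{V'}(M)$. For $qD$ Cartier, the map $\cO_X(D)^{\otimes q}\to\cO_X(qD)$ is an isomorphism at the generic point of $V$. So $\mu^*D\sim_\Q M+\Delta$ with $\Delta\ge0$, and we may assume that $\Delta$ has simple normal crossing support. Put $N=M+\lfloor\Delta\rfloor$ and let $t\in\{0,\ldots,j\}$.

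The map $\cO_X(D+tL)\to\mu_*\cO_{V'}(M+tL)$ is onto at the generic point of $V$, and $R^sf_*$ is right exact on coherent sheaves. Thus \eqref{vanishing} gives $H^s(V,\mu_*\cO_{V'}(M+tL))=0$. For $p>0$ the sheaves $R^p\mu_*$ have support of dimension less than $s-p$. By the Leray spectral sequence $H^s(V',M+tL)=0$, and therefore $H^s(V',N+tL)=0$.

The lower cohomology groups of $N+tL$ vanish by Theorem \ref{KV} and Serre duality, because $-(N+tL)-\{\Delta\}\sim_\Q-\mu^*(D+tL)$ is nef and big. So the polynomial $\chi(V',N+tL)$, which has degree $s$, has $j+1$ roots.
\end{proof}

\section{Weighted blow-ups}\label{s_weighted}

We use the definitions of \cite[Section 3]{AT14}. \emph{Local coordinates} are regular functions defining an \'etale map to $\mathbb A^n$; in particular they give analytic charts.

\begin{Definition}\label{weighted}
Let $T$ be a smooth subvariety of codimension $c$ in a smooth $n$-fold $Y$, and let $\sigma=(a_1,\ldots,a_c,0,\ldots,0)$, where the $a_i$ are positive integers without common factor. Ideal sheaves $\cI_j$, $j\ge0$, are called \emph{$\sigma$-weighted ideal sheaves} for $T$, with $\cI_j$ of degree $j$, if they are trivial outside $T$ and if near each point of $T$ there are local coordinates in which
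\[
T=\{x_1=\cdots=x_c=0\},\qquad \cI_j=\Big(x_1^{s_1}\cdots x_c^{s_c}:\ \sum a_is_i\ge j\Big)\quad\text{for all } j.
\]
The map $\Proj\bigoplus_{j\ge0}\cI_j\to Y$ is then a \emph{weighted blow-up} along $T$ with weight $\sigma$.
\end{Definition}

\begin{Definition}\label{symbolic}
Let $\cI\subset\cO_Z$ be an ideal sheaf whose zero set is irreducible, with generic point $\eta$. The \emph{symbolic power} $\cI^{(m)}$ is the ideal sheaf of functions whose germ at $\eta$ lies in $\cI_\eta^m$.
\end{Definition}

Returning to $f$, consider the ideal sheaves
\[
\fa_j:=f_*\cO_X(-jE)=\{h\in\cO_Z:\ \ord_Eh\ge j\},\qquad j\ge0 .
\]
Since $-E$ is $\Q$-Cartier and $f$-ample,
\begin{equation}\label{proj}
X=\Proj\bigoplus_{j\ge0}\fa_j,
\end{equation}
and $\fa_{2q}=\fa_q^2$ for all sufficiently divisible $q$. The graded ring of the valuation is
\[
G:=\bigoplus_{j\ge0}(\fa_j/\fa_{j+1})_\eta .
\]
It is a domain with $G_0=k$. Reading off coordinates from generators of $G$ is a standard device (compare \cite[Section 3]{CCC24}). We need the following form of it.

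\begin{Lemma}\label{criterion}
Put $c=\codim C$. Suppose that the $k$-algebra $G$ is generated by $c$ homogeneous elements, of positive degrees $a_1,\ldots,a_c$. Then $\eta$ has an open neighbourhood $U\subset Z$ such that $U$ and $C\cap U$ are smooth and the $\fa_j|_U$ are $(a_1,\ldots,a_c,0,\ldots,0)$-weighted ideal sheaves for $C\cap U$.
\end{Lemma}

\begin{proof}
We first work in the local ring $A=\cO_{Z,\eta}$, which has dimension $c$ and maximal ideal $\fa_1$. Lift the generators to $x_1,\ldots,x_c\in A$, and let $J_j\subset\fa_j$ be generated by the monomials in the $x_i$ of weight at least $j$. By assumption $\fa_j=J_j+\fa_{j+1}$ for all $j$. Iterating, for a sufficiently divisible $q>j$ we get
\[
\fa_j=J_j+\fa_{2q}=J_j+\fa_q^2\subset J_j+\fa_1\fa_j .
\]
By Nakayama's lemma $\fa_j=J_j$. In particular $\fa_1=(x_1,\ldots,x_c)$, so $A$ is regular.

Choose a neighbourhood $U$ of $\eta$ on which $Z$ and $C$ are smooth, and on which the $x_i$ generate the ideal of $C$ and are part of a system of local coordinates. The same monomials define ideal sheaves $J_j\subset\fa_j|_U$, with equality at $\eta$. The sheaf $\cO_U/J_j$ has a finite filtration with quotients free over $\cO_{C\cap U}$, by flat pull-back from $\mathbb A^n$. So none of its non-zero subsheaves has zero stalk at $\eta$, and $J_j=\fa_j|_U$ for every $j$.
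\end{proof}

\section{Proofs}

Both theorems follow from the next statement.

\begin{Proposition}\label{polynomial}
Under the assumptions of Theorem \ref{main}, $G$ is a polynomial ring over $k$ in $r+2$ variables of degrees $1,1,b,\ldots,b$.
\end{Proposition}

\begin{proof}
By Lemma \ref{cohomology}, $G_j=H^0(F,\cQ(-jE))$. By Proposition \ref{hilbert}, the Hilbert series of $G$ is therefore \eqref{series}. In particular $\dim G_1\ge2$ and $\dim G_b=b+r+1$. Note that the ratio of two non-zero elements of $G_j$ is a rational function on $F$.

Choose linearly independent $x_1,x_2\in G_1$. Since $F$ is geometrically integral, $k$ is algebraically closed in $k(F)$, so $x_1/x_2$ is transcendental over $k$. The $b+1$ monomials of degree $b$ in $x_1,x_2$ are thus linearly independent. Complete them to a basis of $G_b$ by elements $x_3,\ldots,x_{r+2}$, and let $G'\subset G$ be the subalgebra generated by $x_1,\ldots,x_{r+2}$. It contains $G_b$.

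Proposition \ref{hilbert} also gives $h^0(F,L)=b+r+1$, while $L^{r+1}\cdot F=b$. By Lemma \ref{degree}, the image of $F_{\bar k}$ under the complete linear system of $L|_{F_{\bar k}}$ has dimension $r+1$. So among the ratios of elements of $H^0(F,L)$ there are $r+1$ which are algebraically independent over $k$.

Since $\delta(-bE-L)=0$, the sheaf $\cQ(-bE-L)$ has a non-zero section, again by Proposition \ref{hilbert}. Multiplication by this section embeds $H^0(F,L)$ in $G_b$ and preserves ratios. The fraction field of $G'$ therefore contains $r+1$ algebraically independent elements of degree $0$. It also contains $x_1$, of degree $1$, so it has transcendence degree $r+2$.

Hence $x_1,\ldots,x_{r+2}$ are algebraically independent. Then $G'$ has Hilbert series \eqref{series} as well, and $G'=G$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{point}]
By Lemma \ref{notsmall}, $f$ contracts a divisor to a point. The assumptions of Theorem \ref{main} thus hold with $r=n-2$, and $C=\{\eta\}$ is a closed point. By Proposition \ref{polynomial} and Lemma \ref{criterion}, $Z$ is smooth at this point and the $\fa_j$ are $(1,1,b,\ldots,b)$-weighted ideal sheaves for it. We conclude by \eqref{proj}.
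\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
(1) The codimension of $C$ was found in \eqref{dimension}. Let $U$ be the open set given by Proposition \ref{polynomial} and Lemma \ref{criterion}, and put
\[
S=(C\setminus U)\cup\Sing Z .
\]
Then $\eta\notin S$. The set $S\cap C=C\setminus U$ has codimension at least $r+3$ in $Z$. The set $S\setminus C$ is isomorphic to $\Sing X\setminus E$, so it has codimension at least $3$. Both $Z'$ and $C'=C\cap U$ are smooth, and the $\fa_j|_{Z'}$ are $\sigma$-weighted ideal sheaves for $C'$. By \eqref{proj}, $f$ is the corresponding weighted blow-up over $Z'$.

\smallskip

(2) Here $\cI'=\fa_b|_{Z'}$. By normality $i_*\cO_{Z'}=\cO_Z$, and membership in $\fa_j$ is decided at $\eta\in Z'$. Hence $\cI=\fa_b$.

A monomial of $\sigma$-weight at least $b$ contains either one of $x_3,\ldots,x_{r+2}$, or at least $b$ factors from $x_1,x_2$. In both cases it is divisible by a monomial of weight exactly $b$. Dividing repeatedly, we find $(\fa_{mb})_\eta=(\fa_b)_\eta^m$. This means that $\cI^{(m)}=\fa_{mb}$, and \eqref{proj} gives
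\[
X=\Proj\bigoplus_{m\ge0}\fa_{mb}=\Proj\bigoplus_{m\ge0}\cI^{(m)}.\qedhere
\]
\end{proof}

\begin{remark}
Terminality was used only to know that $X$ is klt and smooth in codimension two. Both theorems therefore hold for every $\Q$-factorial projective variety with these two properties.
\end{remark}

\begin{thebibliography}{99}

\bibitem{An95}
M. Andreatta.
\newblock Some remarks on the study of good contractions.
\newblock {\em Manuscripta Math.} 87 (1995), 359--367.

\bibitem{An13}
M. Andreatta.
\newblock Minimal Model Program with scaling and adjunction theory.
\newblock {\em Internat. J. Math.} 24 (2013), no. 2; arXiv:1107.4878.

\bibitem{An18}
M. Andreatta.
\newblock Lifting weighted blow-ups.
\newblock {\em Rev. Mat. Iberoam.} 34 (2018), 1809--1820.

\bibitem{AT14}
M. Andreatta and L. Tasin.
\newblock Fano-Mori contractions of high length on projective varieties with terminal singularities.
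\newblock {\em Bull. Lond. Math. Soc.} 46 (2014), 185--196; arXiv:1212.5075.

\bibitem{AT16}
M. Andreatta and L. Tasin.
\newblock Local Fano-Mori contractions of high nef-value.
\newblock arXiv:1405.5353.

\bibitem{AW93}
M. Andreatta and J. A. Wi\'sniewski.
\newblock A note on nonvanishing and applications.
\newblock {\em Duke Math. J.} 72 (1993), 739--755.

\bibitem{CCC24}
H.-K. Chen, J.-J. Chen and J. A. Chen.
\newblock On the divisorial contractions to curves of threefolds.
\newblock arXiv:2411.16146.

\bibitem{Fu87}
T. Fujita.
\newblock On polarized manifolds whose adjoint bundles are not semipositive.
\newblock In {\em Algebraic Geometry, Sendai 1985}, Adv. Stud. Pure Math. 10 (1987), 167--178.

\bibitem{Fu90}
T. Fujita.
\newblock {\em Classification theories of polarized varieties}.
\newblock London Math. Soc. Lecture Note Series 155, Cambridge University Press, 1990.

\bibitem{Ka01}
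M. Kawakita.
\newblock Divisorial contractions in dimension three which contract divisors to smooth points.
\newblock {\em Invent. Math.} 145 (2001), 105--119; arXiv:math/0005207.

\bibitem{KMM87}
Y. Kawamata, K. Matsuda and K. Matsuki.
\newblock Introduction to the minimal model problem.
\newblock In {\em Algebraic Geometry, Sendai 1985}, Adv. Stud. Pure Math. 10 (1987), 283--360.

\bibitem{KO73}
S. Kobayashi and T. Ochiai.
\newblock Characterizations of complex projective spaces and hyperquadrics.
\newblock {\em J. Math. Kyoto Univ.} 13 (1973), 31--47.

\bibitem{KM92}
J. Koll\'ar and S. Mori.
\newblock Classification of three-dimensional flips.
\newblock {\em J. Amer. Math. Soc.} 5 (1992), 533--703.

\bibitem{KM98}
J. Koll\'ar and S. Mori.
\newblock {\em Birational geometry of algebraic varieties}.
\newblock Cambridge Tracts in Mathematics 134, Cambridge University Press, 1998.

\bibitem{Me97}
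M. Mella.
\newblock Adjunction theory on terminal varieties.
\newblock In {\em Complex analysis and geometry (Trento, 1995)}, Pitman Res. Notes Math. Ser. 366, Longman, 1997, 153--164.

\end{thebibliography}

\end{document}
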